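\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fe}{\mathfrak{e}}
\def\vr{\varepsilon}
\def\de{\delta}
\def\lm{\lambda}
\def\om{\omega}
\def\ka{\kappa}
\def\sg{\varsigma}

\title{On the existence of finite nuclei in relativistic mean-field theory: the semi-classical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the relativistic mean-field equations of the atomic nucleus, in which $Z+N$ orthonormal Dirac orbitals are coupled to the $\sigma$, $\om$ and $\rho$ meson fields and to the Coulomb field. We assume that $g_\sigma\le g_\om$ and that infinite nuclear matter is bound. When the semi-classical parameter is small, we prove that there is a solution for every large, nearly symmetric pair $(Z,N)$ whose Coulomb energy per particle is small. Without the Coulomb field there is no upper limit on the mass number. No binding inequality is assumed, and the mean fields are of the order of the nucleon mass. We also show that the energy per nucleon and the density approach their saturation values.
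\end{abstract}

\section{Introduction and main result}

Relativistic mean-field theory, introduced by Walecka \cite{Wal}, is one of the standard models of nuclear structure (see \cite{Ring,SW}). It treats the nucleons as Dirac particles moving in classical meson fields which they generate themselves. Consider $A_+=Z$ protons and $A_-=N$ neutrons, and put $A=Z+N$. If $\hbar$, the speed of light and the nucleon mass are set equal to one, the static equations are the case $\vr=1$ of
\begin{equation}\label{RMF}
\left\{
\begin{aligned}
&\big(-i\vr\,\alpha\cdot\nabla+\beta(1-\phi)+V_\tau\big)\psi^\tau_j=\lm^\tau_j\psi^\tau_j,
\qquad (\psi^\tau_j,\psi^\tau_k)_{L^2}=\de_{jk},\\
&(-\Delta+m_\sigma^2)\phi=g_\sigma^2(\rho^s_++\rho^s_-),\qquad
(-\Delta+m_\om^2)V=g_\om^2(\rho_++\rho_-),\\
&(-\Delta+m_\rho^2)B=g_\rho^2(\rho_+-\rho_-),\qquad -\Delta Q=e^2\rho_+ .
\end{aligned}\right.
\end{equation}
Here $\tau=\pm$, $1\le j,k\le A_\tau$, $\psi_j^\tau:\R^3\to\C^4$, and $\alpha_1,\alpha_2,\alpha_3$, $\beta=\mathrm{diag}(I,-I)$ are the Dirac matrices. The potentials and densities are
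\[
V_+=V+B+Q,\quad V_-=V-B,\quad
\rho_\tau=\vr^3\sum_j|\psi^\tau_j|^2,\quad
\rho^s_\tau=\vr^3\sum_j(\beta\psi^\tau_j)\cdot\overline{\psi^\tau_j}.
\]
The meson masses and $g_\sigma,g_\om$ are positive, and $g_\rho,e\ge0$. The energy is
\[
\mathcal E=\sum_{\tau,j}\big(\psi_j^\tau,(-i\vr\,\alpha\cdot\nabla+\beta)\psi_j^\tau\big)_{L^2}
+\frac1{2\vr^3}\sum_\tau\int(V_\tau\rho_\tau-\phi\rho^s_\tau).
\]
For general $\vr>0$, the substitution $x\mapsto\vr x$ turns \eqref{RMF} into the case $\vr=1$ with all meson masses and coupling constants multiplied by $\vr$. This does not change the ratios
\[
C_\sigma=g_\sigma^2/m_\sigma^2,\qquad C_\om=g_\om^2/m_\om^2,
\]
which determine the equation of state of symmetric nuclear matter.

The system has been solved numerically for decades, see \cite{HS,Ring}, and so has its Thomas--Fermi approximation \cite{BR,SeW}. Rigorous results are few. Rota Nodari \cite{RN} studied \eqref{RMF} by a constrained minimization. She obtained a solution when the coupling constants are small enough for the given $A$, provided that certain strict concentration-compactness inequalities hold. Such binding conditions also appear in the non-relativistic theory of Gogny and Lions \cite{GL}. Esteban and Rota Nodari \cite{ER1,ER2} treated a non-relativistic limit equation for one nucleon; see \cite{BLR} for recent work on equations of this type. Lewin and Rota Nodari \cite{LR} used this limit to construct solutions of the $\sigma$--$\om$ system with a single orbital. Single-orbital solutions with a scalar field only had been found in \cite{EGS}.

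To our knowledge, no existence theorem covers the situation for which the model was designed. Its features are:
\begin{itemize}
\item an arbitrarily large, prescribed number of orthonormal orbitals, with no external potential;
\item scalar and vector fields comparable to the nucleon mass, whose competition produces saturation.
\end{itemize}
We prove such a theorem for small $\vr$. Uniform symmetric matter with Fermi momentum $k>0$ and effective mass $M\ge0$ has density $\varrho=2k^3/(3\pi^2)$ and energy per nucleon
\[
\fe(k,M)=\frac3{k^3}\int_0^k\sqrt{p^2+M^2}\,p^2dp+\frac{(1-M)^2}{2C_\sigma\varrho}+\frac{C_\om\varrho}2 .
\]
Our hypotheses are:
\begin{itemize}
\item[$(H_1)$] $g_\sigma\le g_\om$;
\item[$(H_2)$] {\it nuclear matter is bound, that is,} $\mu:=\inf\fe<1$.
\end{itemize}
Both hold for the parameters of Horowitz and Serot \cite{HS}, namely $g_\sigma^2=109.6$, $g_\om^2=190.4$, $C_\sigma=357.4$, $C_\om=273.8$. Indeed, the first term of $\fe$ is at most $(M^2+\frac35k^2)^{1/2}$, which gives $\fe(0.27,0.55)<0.589+0.214+0.183<1$.

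Let $\mathscr S$ be the set of saturation densities, that is, the values of $\varrho$ at the minimum points of $\fe$. Set
\[
a=\vr^3A,\qquad \eta=\vr+\frac1a+\frac{|N-Z|}A+e^2a^{2/3}.
\]
The last term measures the Coulomb energy per particle.

\begin{Thm}\label{main}
Assume $(H_1)$ and $(H_2)$. There are positive constants $\eta_0,v,\de,K$, depending only on the meson masses and on $g_\sigma,g_\om,g_\rho$, such that the following holds for all $\vr,e,Z,N$ with $\eta\le\eta_0$.
\begin{itemize}
\item[$(i)$] The system \eqref{RMF} has a solution with $\psi_j^\tau\in H^1(\R^3,\C^4)$ and with radial $C^2$ fields vanishing at infinity. It satisfies
\[
|V_\tau-v|\le1-\phi-\de,\qquad v<\lm_j^\tau<1,\qquad \rho_\tau\le K .
\]
\item[$(ii)$] As $\eta\to0$, $\mathcal E/A\to\mu$ and $\max_j\lm_j^\tau\to\mu$.
\item[$(iii)$] As $\eta\to0$, the total density $\rho=\rho_++\rho_-$ satisfies
\[
\frac1a\int\rho\ \mathrm{dist}(\rho,\mathscr S)\to0 .
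\]
If $\mathscr S=\{\bar\varrho\}$ and $\frac{4\pi}3\bar\varrho R^3=a$, then $\rho(R\,\cdot)\to\bar\varrho\,\mathbf 1_{\{|x|<1\}}$ in $L^1(\R^3)$.
\end{itemize}
\end{Thm}

The inequalities in $(i)$ say that the effective mass $1-\phi$ stays positive, and that a spectral gap around $v$ separates the occupied levels from the Dirac sea. For $e=0$ and one fixed small $\vr$, the theorem gives nuclei of every sufficiently large mass number. The effective coupling $(\vr g_\sigma)^2A=g_\sigma^2a/\vr$ is large, so these solutions lie outside the weak coupling regime of \cite{RN}.

The theorem has two limitations. We do not compute $\eta_0$, so we make no claim about $\vr=1$ with the fitted parameters. We also do not claim that our solutions are ground states.

The problem is strongly indefinite, like the Dirac--Fock problem \cite{ES}. The natural procedure is to maximize over the vector fields and then to minimize over $\phi$. However, a sum of Dirac eigenvalues is not concave in the potential, and strong fields may close the gap in which these eigenvalues are defined.

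We follow the idea used by Ding and Xu \cite{DX} for a semi-classical Maxwell--Dirac system. They cut off the non-convex vector interaction so that its Hessian is $O(\vr^2)$, reduce the functional by strict concavity as in \cite{Ack}, and remove the cut-off by bounds which are uniform in $\vr$. Their cut-off acts on the norm of the spinor. Our norms grow with $A$, so we cut off the values of the fields instead. The factor $\vr^2$ then comes from a commutator (Lemma \ref{second}), and the uniform bounds come from a maximum principle for $V\pm\phi$ (Lemma \ref{apriori}).

That maximum principle requires the levels to be filled up to nearly $\mu$. This must be reconciled with integer occupation numbers and with the exact values of $Z$ and $N$. We work with filled spherical shells, as in \cite{HS}, and choose the shells by a further, discrete minimization. Moving particles between levels is a familiar way of testing minimality in Hartree--Fock theory \cite{BLLS}. The comparison with a Thomas--Fermi functional is in the spirit of \cite{FLS,LS}.

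\section{The variational framework}

\subsection{The functional setting and notations}

We write $|\cdot|_p$ for the $L^p$-norm, $r=|x|$ and $t_+=\max\{t,0\}$. Let $H^1_r$ and $\mathcal D_r^{1,2}$ be the spaces of real radial functions in $H^1(\R^3)$ and $\mathcal D^{1,2}(\R^3)$. We recall that $H^1_r$ embeds compactly in $L^4$ and that $r|u(r)|\le C\|u\|_{H^1}$. For $\phi\in H^1_r$ and $X=(V,B,Q)\in\mathscr X:=H_r^1\times H_r^1\times\mathcal D_r^{1,2}$ put
\[
\|\phi\|^2=\frac{|\nabla\phi|_2^2+m_\sigma^2|\phi|_2^2}{g_\sigma^2},
\]
\[
\|X\|^2=\frac{|\nabla V|_2^2+m_\om^2|V|_2^2}{g_\om^2}
+\frac{|\nabla B|_2^2+m_\rho^2|B|_2^2}{g_\rho^2}+\frac{|\nabla Q|_2^2}{e^2}.
\]
If $g_\rho=0$ or $e=0$, the corresponding factor of $\mathscr X$ is replaced by $\{0\}$.

In this section $0<v<\mu_1<\mu_2<1$ and $\de>0$ are fixed numbers. They will be chosen in Section \ref{prel}. A pair of radial functions $(M,U)$ is called \emph{admissible} if
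\[
M\le3,\qquad |U-v|\le M-\de/2,\qquad (M,U)\to(1,0)\ \text{ as }r\to\infty .
\]
The operator $H=-i\vr\,\alpha\cdot\nabla+\beta M+U$ is then self-adjoint on $H^1(\R^3,\C^4)$, and its spectrum in $(-1,1)$ is discrete. Since $\Re(\beta\psi,(H-v)\psi)_{L^2}\ge\frac\de2|\psi|_2^2$, we have
\begin{equation}\label{gap}
\sigma(H)\cap(v-\de/2,\,v+\de/2)=\emptyset .
\end{equation}

By the partial wave decomposition \cite[Section 4.6]{Th}, $H$ is the orthogonal sum over $\ka\in\mathbb Z\setminus\{0\}$ of $2|\ka|$ copies of
\[
h_\ka=\begin{pmatrix}U+M&\vr(-\partial_r+\ka/r)\\ \vr(\partial_r+\ka/r)&U-M\end{pmatrix}
\quad\text{on }L^2((0,\infty),\C^2).
\]
The eigenvalues of $h_\ka$ are simple, because the Wronskian of two $L^2$ solutions is constant and integrable.

Suppose that each species has an admissible pair $(M,U_\tau)$. A \emph{channel} $c$ consists of a species $\tau_c$, a number $\ka_c$ and a set of $d_c$ copies of $h_{\ka_c}$. If $\ka_c\ne-1$, we take all $d_c=2|\ka_c|$ copies. The two copies of $h_{-1}$ form two separate channels with $d_c=1$. In both cases, the $d_c$ spinors with radial part $u=(u^1,u^2)$ have the radial total density $d_c(|u^1|^2+|u^2|^2)/(4\pi r^2)$. Their scalar density is the same expression with a minus sign.

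Let $\lm_{1,c}<\lm_{2,c}<\dots$ be the eigenvalues of $h_{\ka_c}$ in $(v,1)$, with normalized eigenfunctions $u_{i,c}$. We put $\lm_{i,c}=1$ if there are fewer than $i$ of them, and
\[
n_c(E)=\#\{i:\lm_{i,c}<E\}.
\]
A \emph{configuration} is a family $\bq=(q_c)$ of nonnegative integers with $\sum_{\tau_c=\tau}d_cq_c=A_\tau$ for $\tau=\pm$. The levels $\lm_{i,c}$ with $i\le q_c$ are called occupied.

Fix a smooth, concave, nondecreasing function $f$ such that $f(t)=t$ for $t\le\mu_1$ and $f$ is constant for $t\ge\mu_2$. For a configuration $\bq$ define
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma_\tau=\vr^3\sum_{\tau_c=\tau}d_c\sum_{i\le q_c}f(\lm_{i,c}),\\
\rho_\tau=\vr^3\sum_{\tau_c=\tau}\frac{d_c}{4\pi r^2}\sum_{i\le q_c}f'(\lm_{i,c})\big(|u^1_{i,c}|^2+|u^2_{i,c}|^2\big),
\end{gathered}
\end{equation}
and define $\rho_\tau^s$ in the same way with $|u^1_{i,c}|^2-|u^2_{i,c}|^2$. If all occupied levels are at most $\mu_1$, these are the densities of $A_\tau$ orthonormal eigenfunctions, as in \eqref{RMF}.

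Convergence of admissible pairs in $L^4+L^6$ implies norm resolvent convergence of $H$. Hence, by \eqref{gap} and simplicity, it implies convergence of $\Sigma_\tau$, and of the densities in $L^1$. For bounded variations of the potentials, first order perturbation theory gives
\begin{equation}\label{HF}
\dot\Sigma_\tau=\int\big(\rho^s_\tau\dot M+\rho_\tau\dot U_\tau\big).
\end{equation}

Finally, we need the free Fermi gas with two spin states. For $M\ge0$ and $t\in\R$, let $k(t,M)=(t^2-M^2)^{1/2}$ if $t>M$, and $k(t,M)=0$ otherwise. The pressure, density and scalar density are
\[
\begin{gathered}
P(t,M)=\frac1{\pi^2}\int_0^k\big(t-\sqrt{p^2+M^2}\big)p^2dp,\\
D=\partial_tP=\frac{k^3}{3\pi^2},\qquad
S=\frac1{\pi^2}\int_0^k\frac{Mp^2\,dp}{\sqrt{p^2+M^2}} .
\end{gathered}
\]
For $t>M$ we have $D\pm S=\pi^{-2}\int_M^t(y\pm M)\sqrt{y^2-M^2}\,dy$. Therefore
\begin{equation}\label{gas}
D-S\ge\frac{(t-M)_+^3}{3\pi^2},\qquad D+S\le\frac{(t+M)_+^3}{3\pi^2},\qquad
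0\le S\le\frac{Mk^2}{2\pi^2}.
\end{equation}

\subsection{Technical results}

\begin{Lem}\label{density}
There is a universal constant $K\ge3$ such that $\vr^3\sum_j|\psi_j(x)|^2\le K$ for every admissible pair and every orthonormal family of eigenfunctions of $H$ with eigenvalues in $(v,1)$. If the $\psi_j$ belong to a single channel, the sum is also at most $K\vr/|x|$.
\end{Lem}

\begin{proof}
By scaling we may take $\vr=1$. Let $H_0=-i\alpha\cdot\nabla+\beta$, and let $\mathscr H$ be the spectral subspace of $H$ for $[-1,1]$. For $\psi\in\mathscr H$ write $\psi=H_0^{-1}\big(H\psi-(H-H_0)\psi\big)$, and note that $H-H_0$ is a bounded matrix function. This gives $|\psi|_6\le C\|\psi\|_{H^1}\le C|\psi|_2$. The same bound applies to $H\psi\in\mathscr H$, and $H_0^{-1}$ maps $L^6$ into $W^{1,6}\subset C^{0,1/2}$. Thus
\begin{equation}\label{holder}
\|\psi\|_{H^1}+\|\psi\|_{C^{0,1/2}}\le C|\psi|_2\qquad(\psi\in\mathscr H).
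\end{equation}
Bessel's inequality, applied to the evaluation of each component at $x$, gives the first bound.

Now let $u$ be a normalized linear combination of the $u_{i,c}$. The two components of the corresponding spinor have orbital angular momenta $l$ with $l(l+1)=\ka_c(\ka_c\pm1)$. So \eqref{holder} and Hardy's inequality give $|u'|_2+|\ka_c|\,|u/r|_2\le C$. Consequently $|u(r)|^2\le2\int_0^r|u||u'|\le Cr/|\ka_c|$. Bessel's inequality and $d_c\le2|\ka_c|$ give the second bound.
\end{proof}

The next lemma estimates the failure of concavity caused by the Dirac sea.

\begin{Lem}\label{second}
Let $M$ be fixed, and let $t\mapsto U_\tau(t)$ be a $C^2$ curve in $L^\infty$ such that $(M,U_\tau(t))$ is admissible. Then $\Sigma_\tau$ is $C^2$ in $t$, and for every real radial $y\in C_c^\infty(\R^3)$,
\[
\ddot\Sigma_\tau\le\int\rho_\tau\Big(\ddot U_\tau+\frac{4\vr^2}{\de^3}|\nabla y|^2+\frac4\de(\dot U_\tau-y)^2\Big).
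\]
\end{Lem}

\begin{proof}
Fix a channel and drop it from the notation. Levels above $\mu_2$ contribute a locally constant amount, and the others are simple and isolated. This gives the regularity. The numbers $\theta_i=f'(\lm_i)\ge0$ are nonincreasing in $i$. Since $f''\le0$, it suffices to bound $\sum_{i\le q}\theta_i\ddot\lm_i$. We have
\[
\ddot\lm_i=(u_i,\ddot Uu_i)+2\big(\dot Uu_i,(\lm_i-h)^{-1}\dot Uu_i\big),
\]
where the resolvent is reduced to $u_i^\perp$.

Split the last term according to the spectrum of $h$. Two occupied eigenvalues $\lm_i<\lm_j$ together contribute $2(\theta_i-\theta_j)|(u_j,\dot Uu_i)|^2/(\lm_i-\lm_j)\le0$. The rest of the spectrum above $v$ lies above all occupied eigenvalues, so its contribution is nonpositive too.

Let $\Pi$ be the spectral projection of $h$ for $(-\infty,v)$. On its range $\lm_i-h\ge\de$, by \eqref{gap}. Also $|(h-\lm_i)(yu_i)|=\vr|y'||u_i|$ pointwise, so that $|\Pi(yu_i)|_2\le\vr\de^{-1}|y'u_i|_2$. Hence the spectrum below $v$ contributes to $\ddot\lm_i$ at most
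\[
\frac2\de|\Pi(\dot Uu_i)|_2^2\le\frac{4\vr^2}{\de^3}|y'u_i|_2^2+\frac4\de|(\dot U-y)u_i|_2^2 .
\]
Multiply by $\vr^3d_c\theta_i$ and sum.
\end{proof}

We need two versions of Weyl's law, both uniform in the size of the nucleus. In the next two lemmas $(M,U)$ ranges over admissible pairs with a common Lipschitz bound.

\begin{Lem}\label{local}
Fix $E\in(v,1)$. Let $\{\psi_j\}$ be an orthonormal eigenbasis of the spectral subspace of $H$ for $(v,E)$. As $\vr\to0$, uniformly in $x$ and in $(M,U)$,
\[
\begin{aligned}
\vr^3\sum_j|\psi_j(x)|^2&=D\big(E-U(x),M(x)\big)+o(1),\\
\vr^3\sum_j(\beta\psi_j)\cdot\overline{\psi_j}(x)&=S\big(E-U(x),M(x)\big)+o(1).
\end{aligned}
\]
\end{Lem}

\begin{proof}
Take sequences $\vr_n\to0$, $x_n$ and $(M_n,U_n)$. We may assume that $(M_n,U_n)(x_n)\to(M_\infty,U_\infty)$. In the variable $y=(x-x_n)/\vr_n$ the operators, denoted by $H_n$, converge in the strong resolvent sense to $H_\infty=-i\alpha\cdot\nabla+\beta M_\infty+U_\infty$.

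Let $\chi\in C_c((v,1))$ be real and let $w\in\C^4$. Let $\xi_n\in L^2$ represent the functional $\psi\mapsto(\chi(H_n)\psi)(0)\cdot\bar w$, for $n\le\infty$. Estimate \eqref{holder} holds for all these operators. So if $J_\theta$ is a mollifier of radius $\theta$, then $|\xi_n-\chi(H_n)J_\theta w|_2\le C\theta^{1/2}$. Since $\chi(H_n)\to\chi(H_\infty)$ strongly, it follows that $\xi_n\to\xi_\infty$ in $L^2$.

Sum $|\xi_n|_2^2$ over the two upper, or the two lower, basis vectors $w$, and compute the limit by Fourier transform. We find that $\vr_n^3$ times the upper, or lower, density of $\chi(H)^2$ at $x_n$ tends to
\[
\frac1{(2\pi)^3}\int\chi\big(U_\infty+\sqrt{p^2+M_\infty^2}\big)^2\Big(1\pm\frac{M_\infty}{\sqrt{p^2+M_\infty^2}}\Big)dp .
\]
The negative branch does not contribute, because it lies below $v$. Both densities are monotone in $\chi^2$. In view of \eqref{gap}, we can therefore approximate the indicator function of $(v,E)$ from above and from below. The limits are $\frac12(D\pm S)$.
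\end{proof}

\begin{Lem}\label{weyl}
Let $\Omega=[0,1]\cup\{r:M(r)+U(r)\le\mu_2\}$. For small $\vr$, every channel $c$ and every $E\in[v,\mu_1]$,
\begin{equation}\label{weyl1}
\begin{split}
\Big|n_c(E)-\frac1{\pi\vr}\int_0^\infty\Big(k(E-U,M)^2&-\frac{\vr^2\ka_c^2}{r^2}\Big)_+^{1/2}dr\Big|\\
&\le C\vr^{-7/8}\,\big|\{r\in\Omega:Cr\ge\vr|\ka_c|\}\big| .
\end{split}
\end{equation}
Moreover, summing over the channels of one species,
\begin{equation}\label{weyl2}
\Big|\vr^3\sum_cd_cn_c(E)-\int_{\R^3}D(E-U,M)\Big|\le C\vr^{1/8}\int_\Omega r^2dr .
\end{equation}
\end{Lem}

\begin{proof}
Write $\ka=\ka_c$ and $b=(E-U+M)^{-1}$. This function is Lipschitz with values in $[1/7,2/\de]$. We use the min-max principle in a spectral gap \cite{DES,GS}, for the splitting into upper and lower components. It applies because $\sup(U-M)<v<\inf(U+M)$. It states that $n_c(E)$ is the maximal dimension of a subspace of $H_0^1(0,\infty)$ on which the form
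\[
\int_0^\infty\vr^2b\,\Big|u'+\frac\ka ru\Big|^2+(U+M-E)|u|^2
\]
is negative definite. After an integration by parts, the form is
\[
\int_0^\infty\vr^2b\Big(|u'|^2+\frac{\ka(\ka+1)}{r^2}|u|^2\Big)+\Big(U+M-E-\frac{\vr^2\ka b'}r\Big)|u|^2 .
\]
We apply Dirichlet--Neumann bracketing, using the interval $(0,\vr^{1/4})$ and consecutive intervals $I$ of length $\vr^{1/2}$.

On $(0,\vr^{1/4})$, Hardy's inequality bounds the form from below by
\[
\int C^{-1}\vr^2\big(|u'|^2+\ka^2r^{-2}|u|^2\big)-C|u|^2 .
\]
So this interval contributes $O(\vr^{-3/4})$, and it contributes nothing unless $\vr|\ka|\le C\vr^{1/4}$. The same is true of its contribution to the integral term in \eqref{weyl1}. Since $[\frac12,1]\subset\Omega$, this is within the stated error.

On an interval $I$, the terms linear in $\ka$ are $O\big(\vr^{3/4}(1+\vr^2\ka^2r^{-2})\big)$. So for any $r\in I$ the form lies between the two forms with constant coefficients
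\[
\int_I(1\pm C\vr^{1/4})\vr^2b(r)\Big(|u'|^2+\frac{\ka^2}{r^2}|u|^2\Big)+\big(U(r)+M(r)-E\pm C\vr^{1/4}\big)|u|^2 .
\]
If $I$ is not contained in the set on the right of \eqref{weyl1}, then the form on $I$ is positive and the integrand in \eqref{weyl1} vanishes on $I$. Otherwise, both the Dirichlet and the Neumann count are
\[
\frac{|I|}{\pi\vr}\Big[\Big(k(E-U(r),M(r))^2-\frac{\vr^2\ka^2}{r^2}\Big)_+^{1/2}+O(\vr^{1/8})\Big]+O(1).
\]
Averaging over $r\in I$ and summing over $I$ gives \eqref{weyl1}.

The channels of one species with $|\ka_c|=l$ have total weight $4l$, and for bounded $k$,
\begin{equation}\label{riemann}
\sum_{l\ge1}4l\Big(k^2-\frac{\vr^2l^2}{r^2}\Big)_+^{1/2}=\frac{4r^2k^3}{3\vr^2}+O\Big(\frac r\vr\Big).
\end{equation}
Also, the channels with $\vr|\ka_c|\le Cr$ have total weight $O(r^2/\vr^2)$. Summing \eqref{weyl1} now gives \eqref{weyl2}.
\end{proof}

\section{Preliminary results}\label{prel}

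From now on $(H_1)$ and $(H_2)$ are assumed.

\subsection{The limit problem}

We have $\fe(k,M)\ge1-C_\sigma\varrho/2$, and $\fe\to\infty$ as $k+M\to\infty$. So the sublevel sets of $\fe$ below $1$ are compact in $(0,\infty)\times[0,\infty)$. Fix a minimum point $(\bar k,\bar M)$, with density $\bar\varrho$. Since $\partial_M\fe<0$ at $M=0$ and $\fe>M$, we have $0<\bar M<\mu$.

For $M\ge0$ let $\cV(M)$ be the unique solution of
\[
\cV=2C_\om D(\mu-\cV,M).
\]
It is positive for $M<\mu$ and zero for $M\ge\mu$. We now fix $v=\cV(0)$, so that
\begin{equation}\label{v}
v=\frac{2C_\om}{3\pi^2}(\mu-v)^3,\qquad 0<v<\mu .
\end{equation}
We also fix $\mu<\mu_1<\mu_2<1$. Define
\[
W(M)=\frac{(1-M)^2}{2C_\sigma}-\frac{\cV(M)^2}{2C_\om}-2P(\mu-\cV(M),M).
\]

\begin{Lem}\label{matter}
There hold:
\begin{itemize}
\item[$1)$] $W\ge0$, $W(\bar M)=0$ and $k(\mu-\cV(\bar M),\bar M)=\bar k$;
\item[$2)$] there is $\vartheta\in(0,1)$ such that $|\cV'|\le\vartheta$ and $\cV(M)^2/C_\om\le\vartheta^2(1-M)^2/C_\sigma$ for all $M\ge0$.
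\end{itemize}
\end{Lem}

\begin{proof}
For $M\ge\mu$ we have $W=(1-M)^2/(2C_\sigma)$. For $M<\mu$ put $k=k(\mu-\cV,M)>0$. Then $\cV=C_\om\varrho$, and substitution gives
\begin{equation}\label{Wid}
W(M)=\varrho\,\big(\fe(k,M)-\mu\big)\ge0 .
\end{equation}
At the minimum point $\partial_\varrho(\varrho\fe)=\mu$, that is, $(\bar k^2+\bar M^2)^{1/2}+C_\om\bar\varrho=\mu$. Hence $\cV(\bar M)=C_\om\bar\varrho$, and $1)$ follows.

With $t=\mu-\cV$, implicit differentiation gives $\cV'=-2C_\om kM/(\pi^2+2C_\om kt)$. Here $0\le kM\le kt\le1$, so $|\cV'|\le2C_\om/(\pi^2+2C_\om)$. The ratio of $\cV^2/C_\om$ to $(1-M)^2/C_\sigma$ is continuous on $[0,\mu]$ and vanishes at $\mu$. On $[0,\mu)$ it is less than $1$, because $W\ge0$ and $P>0$. This proves $2)$.
\end{proof}

\subsection{Auxiliary functionals}

Fix $0<\ell\le\bar M/2$ such that
\begin{equation}\label{ell}
(3g_\om^2+m_\om^2+2m_\sigma^2)\,\ell<\min\{m_\sigma^2,m_\om^2\},
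\end{equation}
and put $\de=(1-\vartheta)\ell/5$. Then $\ell<1/3$, and by Lemma \ref{matter},
\begin{equation}\label{cone}
|\cV(M)-v|\le M-5\de\qquad\text{for }M\ge\ell .
\end{equation}
In particular $v\le1-5\de$.

Let $\zeta$ be smooth, with $0\le\zeta'\le1$, $\zeta(t)=t$ on $[2\ell,2]$, $\zeta=\ell$ on $(-\infty,0]$ and $\zeta=3$ on $[4,\infty)$. Let $G$ be smooth and convex, with $G=0$ on $(-\infty,0]$ and $G(t)=t-\de$ for $t\ge2\de$. Thus $t-\de\le G(t)\le t_+$. For $M\in[\ell,3]$ and $y\in\R$ define
\[
z=\big(|y-v|-M+2\de\big)_+,\qquad \sg=\mathrm{sign}(y-v),\qquad \Theta(M,y)=y-\sg\,G(z).
\]
The function $\Theta$ is smooth, equals $y$ where $z=0$, and satisfies
\[
|\Theta-v|\le M-\de,\qquad\partial_y\Theta=1-G'(z),\qquad\partial_M\Theta=\sg G'(z).
\]

Let $\mathscr K=\{(V,B,Q)\in\mathscr X:0\le Q\le\de/2\}$. For $\phi\in H_r^1$ and $X\in\mathscr K$ set
\[
M=\zeta(1-\phi),\qquad U_+=\Theta(M,V+B)+Q,\qquad U_-=\Theta(M,V-B).
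\]
The pairs $(M,U_\pm)$ are admissible. Let $z_\pm$ and $\sg_\pm$ be the values of $z$ and $\sg$ at $(M,V\pm B)$. For a configuration $\bq$, the modified functional is
\[
\Phi_\bq(\phi,X)=\frac12\|\phi\|^2-\frac12\|X\|^2+\sum_\tau\Big(\Sigma_\tau-\frac\Lambda2\int z_\tau^2\Big),
\qquad \Lambda=K\Big(|G''|_\infty+\frac4\de\Big).
\]
The term with $\Lambda$ compensates for the convexity which $\Theta$ introduces. Note that $z_\tau=0$ wherever $|\phi|+|V|+|B|$ is small. In particular $\Phi_\bq$ is continuous, and it is weakly lower semicontinuous in $\phi$.

By \eqref{HF}, the derivatives of $\Phi_\bq$ involve the sources
\[
j_\tau=(1-G'(z_\tau))\rho_\tau-\Lambda\sg_\tau z_\tau,\qquad
j^s_\tau=\rho^s_\tau+\sg_\tau G'(z_\tau)\rho_\tau+\Lambda z_\tau .
\]
Namely, the gradient $\nabla_X\Phi_\bq\in\mathscr X$ is given, for $Y=(y_1,y_2,y_3)$, by
\begin{equation}\label{grad}
\langle\nabla_X\Phi_\bq+X,Y\rangle=\int j_+(y_1+y_2)+j_-(y_1-y_2)+\rho_+y_3 .
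\end{equation}
It depends continuously on $(\phi,X)$, because the densities are continuous in $L^1$ and bounded by $K$. So by approximation it gives the derivative along every segment in $\mathscr K$. The Euler--Lagrange equations are
\begin{equation}\label{EL}
\left\{
\begin{aligned}
&(-\Delta+m_\sigma^2)\phi=g_\sigma^2\,\zeta'(1-\phi)(j^s_++j^s_-),\\
&(-\Delta+m_\om^2)V=g_\om^2(j_++j_-),\\
&(-\Delta+m_\rho^2)B=g_\rho^2(j_+-j_-),\qquad -\Delta Q=e^2\rho_+ .
\end{aligned}\right.
\end{equation}

\begin{Lem}\label{concave}
If $\eta$ is small, then for every $\bq$, every $\phi$ and all $X,X'\in\mathscr K$,
\begin{equation}\label{supp}
\Phi_\bq(\phi,X')\le\Phi_\bq(\phi,X)+\langle\nabla_X\Phi_\bq(\phi,X),X'-X\rangle-\frac14\|X'-X\|^2 .
\end{equation}
The function $\Phi_\bq(\phi,\cdot)$ has a unique maximum point in $\mathscr K$, and $\nabla_X\Phi_\bq=0$ there.
\end{Lem}

\begin{proof}
We show that $\Phi_\bq(\phi,\cdot)+\frac14\|\cdot\|^2$ is concave. By density it is enough to consider a segment between smooth, compactly supported elements of $\mathscr K$, with direction $Y$.

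For $\tau=+$ apply Lemma \ref{second} with $y=y_1+y_2+y_3$. Then $\dot U_+-y=-G'(z_+)(y_1+y_2)$ and $|\ddot U_+|\le G''(z_+)(y_1+y_2)^2$. Lemma \ref{density} gives
\[
\ddot\Sigma_+\le\Lambda\int_{\{z_+>0\}}(y_1+y_2)^2+\frac{4K\vr^2}{\de^3}\int|\nabla y|^2 .
\]
The function $\frac\Lambda2\int z_+^2$ is $C^{1,1}$ along the segment, and almost everywhere its second derivative is the first term on the right. The case $\tau=-$ is the same, with $y=y_1-y_2$. Since $e\le1$ for small $\eta$, we obtain $\ddot\Phi_\bq\le-(1-C\vr^2)\|Y\|^2$ almost everywhere, with $C$ independent of $\bq$ and $A$. This proves \eqref{supp}, and with it the existence and uniqueness of the maximum point $X$.

We shall use the elementary bound
\begin{equation}\label{coul}
0\le|x|^{-1}*h\le Ca^{2/3}\qquad\text{if }0\le h\le K,\quad |h|_1\le2a .
\end{equation}
By \eqref{grad}, the third component of $X'=X+\nabla_X\Phi_\bq$ is $e^2(4\pi|x|)^{-1}*\rho_+$. It lies in $[0,C\eta]$, so $X'\in\mathscr K$. Maximality gives $\|\nabla_X\Phi_\bq\|^2=\langle\nabla_X\Phi_\bq,X'-X\rangle\le0$.
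\end{proof}

Define the reduced functional and its infimum by
\[
I_\bq(\phi)=\max_{X\in\mathscr K}\Phi_\bq(\phi,X),\qquad \gamma_\bq=\inf_{H_r^1}I_\bq .
\]
By \eqref{supp},
\begin{equation}\label{upper}
I_\bq(\phi)\le\Phi_\bq(\phi,X)+\|\nabla_X\Phi_\bq(\phi,X)\|^2\qquad\text{for all }X\in\mathscr K .
\end{equation}
For lower bounds we use
\[
\widehat X(\phi)=(\cV(M),0,0).
\]
By \eqref{cone}, $z_\pm=0$ at $(\phi,\widehat X(\phi))$. We have $|1-M|\le|\phi|$ and $|\nabla M|\le|\nabla\phi|$. So $(H_1)$ and Lemma \ref{matter} give
\begin{equation}\label{hat}
g_\om^{-2}|\nabla\cV(M)|^2\le\vartheta^2g_\sigma^{-2}|\nabla\phi|^2,\qquad
\|\widehat X(\phi)\|\le\vartheta\|\phi\| .
\end{equation}

\begin{Lem}\label{saddle}
If $\eta$ is small, then for every $\bq$ there is $(\phi,X)$ with $\Phi_\bq(\phi,X)=I_\bq(\phi)=\gamma_\bq$. It is a $C^2$ solution of \eqref{EL}, and
\begin{equation}\label{tame}
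\|\phi\|^2+\|X\|^2\le Ca,\qquad \|(\phi,X)\|_{W^{1,\infty}}\le C,\qquad |Q|_\infty\le C\eta,
\end{equation}
with $C$ independent of $\vr,e,Z,N$ and $\bq$.
\end{Lem}

\begin{proof}
We have $0\le\Sigma_++\Sigma_-\le a$. Hence $I_\bq(0)\le a$, and by \eqref{hat}, $I_\bq(\phi)\ge\frac12(1-\vartheta^2)\|\phi\|^2$. As a supremum of weakly lower semicontinuous functions, $I_\bq$ has a minimizer $\phi$. Let $X$ be the corresponding maximum point. Then $\|\phi\|^2\le Ca$, and $\gamma_\bq\ge0$ gives $\|X\|^2\le2a+\|\phi\|^2$.

Let $\xi\in C_c^\infty$ be radial, and let $X_t$ be the maximum point for $\phi+t\xi$. The $X_t$ are bounded for $|t|\le1$, and $\Phi_\bq(\phi+t\xi,\cdot)\to\Phi_\bq(\phi,\cdot)$ uniformly on bounded sets as $t\to0$. So $X_t\to X$ by \eqref{supp}. Now
\[
0\le I_\bq(\phi+t\xi)-I_\bq(\phi)\le\Phi_\bq(\phi+t\xi,X_t)-\Phi_\bq(\phi,X_t).
\]
Dividing by $t$ and letting $t\to0^\pm$ shows that $\partial_\phi\Phi_\bq(\phi,X)\xi=0$. All sources are radial, so \eqref{EL} holds weakly.

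The function $\sg z$ is nondecreasing in $y$. Hence $j_+-j_-\le K$ where $B>0$, and $j_+-j_-\ge-K$ where $B<0$. The weak maximum principle gives $|B|\le Kg_\rho^2/m_\rho^2$. Next, $j_++j_-\le2K$ where $V>1+|B|_\infty$, and $j_++j_-\ge0$ where $V<-|B|_\infty$. So $|V|\le C$.

All right-hand sides in \eqref{EL} are therefore bounded. The Yukawa kernels are in $W^{1,1}$, so $\phi,V,B$ are bounded in $W^{1,\infty}$. By \eqref{coul}, $|Q|_\infty\le C\eta$, and in the same way $|\nabla Q|_\infty\le Ce^2a^{1/3}$. Finally, the sources are H\"older continuous by \eqref{holder}, so the fields are $C^2$.
\end{proof}

\section{Proof of the main result}

We fix an arbitrary sequence of parameters $(\vr,e,Z,N)$ with $\eta\to0$ and suppress its index. The symbols $o$ and $O$ refer to this sequence. It is enough to prove the assertions of Theorem \ref{main} along a subsequence. There are four parts: the energy level, the Fermi level, the removal of the cut-off, and saturation.

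\subsection*{Part 1. The energy level}

Define $R$ by $\frac{4\pi}3\bar\varrho R^3=a$, and put $L=R/\vr$. Then $R\to\infty$, and $A$ is a constant multiple of $L^3$. Set
\[
w_0(s)=\frac1\pi\int_0^1\Big(\bar k^2-\frac{s^2}{r^2}\Big)_+^{1/2}dr,\qquad
q_c^0=\big\lfloor L\,w_0(|\ka_c|/L)\big\rfloor .
\]
The function $w_0$ is continuous, and it is positive exactly on $[0,\bar k)$. The $q_c^0$ are the semi-classical numbers of occupied levels in a uniform ball of radius $R$.

Let $l=\lfloor\bar kL/2\rfloor$. We call a channel \emph{low} if $|\ka_c|\le l$, and \emph{high} otherwise. Let $\mathscr C$ be the finite set of configurations such that
\[
q_c=0\ \text{ if }|\ka_c|>L^{3/2},\qquad
\sum_{c\ \mathrm{low},\ \tau_c=\tau}|q_c-q_c^0|\le3\quad(\tau=\pm).
\]

The weights of the low channels are $1,2,4,6,\dots,2l$. Every integer in $[0,4l]$ is a sum of at most three of them. This gives a way of correcting the particle number, which we call \emph{completion}. Suppose that a family $(q_c)$ agrees with $(q_c^0)$ on the low channels of species $\tau$. Let $c_*$ be a channel of this species with $l<|\ka_{c_*}|\le2l$. First change $q_{c_*}$ so that $0\le A_\tau-\sum_{\tau_c=\tau}d_cq_c<d_{c_*}$. Then add at most three levels in low channels to reach $A_\tau$ exactly. This is possible whenever the new $q_{c_*}$ is nonnegative.

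By \eqref{riemann}, $\sum_{\tau_c=\tau}d_cq_c^0=A/2+o(A)=A_\tau+o(A)$, and the high channels carry a fixed positive fraction of this sum. Remove levels from high channels, one at a time, as long as the sum exceeds $A_\tau$, and then complete. We obtain $\bq^*\in\mathscr C$ with
\begin{equation}\label{qstar}
\sum_cd_c|q_c^*-q_c^0|=o(A).
\end{equation}
\emph{From now on $\bq$ is a minimizer of $\gamma_\bq$ over $\mathscr C$, and $(\phi,X)$ is given by Lemma \ref{saddle}.} We write $\widehat X=\widehat X(\phi)$.

For general fields, introduce the Thomas--Fermi functional
\[
\mathscr T(\phi,X)=\frac12\|\phi\|^2-\frac12\|X\|^2-\sum_\tau\int\Big(P(\mu-U_\tau,M)+\frac\Lambda2z_\tau^2\Big).
\]
The cost of not filling exactly the levels below $\mu$ is
\[
\mathscr D_\bq(\phi,X)=\sum_cd_c\Big(\sum_{i\le q_c}(f(\lm_{i,c})-\mu)_++\sum_{i>q_c}(\mu-\lm_{i,c})_+\Big)\ge0 .
\]

\begin{Lem}\label{expansion}
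For every sequence of fields satisfying \eqref{tame}, the sets $\Omega=\Omega_\tau$ of Lemma \ref{weyl} satisfy
\begin{equation}\label{Omega}
\int_\Omega r^2dr=O(R^3),\qquad|\Omega|=O(R),\qquad\sup\Omega=O(R^{3/2}).
\end{equation}
For such fields and every configuration $\bq'$,
\[
\Phi_{\bq'}=\mu a+\mathscr T+\vr^3\mathscr D_{\bq'}+o(a).
\]
\end{Lem}

\begin{Lem}\label{energy}
We have $\gamma_\bq=\mu a+o(a)$. Moreover,
\[
\|X-\widehat X\|^2=o(a),\qquad\int W(M)=o(a),\qquad\mathscr D_\bq(\phi,X)=o(A).
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{expansion}]
Where $M+U_\tau\le\mu_2$, the quantity $|\phi|+|V|+|B|$ is bounded below by a positive constant. Chebyshev's inequality gives the first bound in \eqref{Omega}, and this implies the second. The third follows from the decay estimate for $H_r^1$.

Since $(\mu-f(\lm))_+=(\mu-\lm)_+$, we have the identity
\[
\Sigma_++\Sigma_-=\mu a-\vr^3\sum_cd_c\int_v^\mu n_c(E)\,dE+\vr^3\mathscr D_{\bq'} .
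\]
Now integrate \eqref{weyl2} over $E\in[v,\mu]$, using $D=\partial_tP$ and $P(v-U_\tau,M)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $0\le\chi\le1$ be smooth and radial, equal to $1$ for $r\le R$ and to $0$ for $r\ge R+1$, with first and second derivatives bounded independently of $R$. Take
\[
\phi_0=(1-\bar M)\chi,\qquad X_0=(C_\om\bar\varrho\chi,0,0).
\]
These fields satisfy \eqref{tame}. By $\bar M\ge2\ell$, \eqref{cone} and convexity, neither $\zeta$ nor $\Theta$ changes them, and $z_\pm=0$. As $W(\bar M)=0$, we have $\mathscr T(\phi_0,X_0)=O(R^2)$.

For these fields \eqref{weyl1} gives $n_c(\mu)=q_c^0+o(L)$ uniformly in $c$, and $n_c(\mu)=0$ for $|\ka_c|>CL$. With \eqref{qstar} we get
\begin{equation}\label{trial}
\sum_cd_c|q_c^*-n_c(\mu)|=o(A).
\end{equation}
Hence $\mathscr D_{\bq^*}(\phi_0,X_0)=o(A)$, and $\Phi_{\bq^*}(\phi_0,X_0)=\mu a+o(a)$.

Let $\rho_\tau^*$ be the densities \eqref{Sigma} for $\bq^*,\phi_0,X_0$. By \eqref{trial}, $\rho_\tau^*$ differs by $o(a)$ in $L^1$ from the density of all levels in $(v,\mu)$. The latter has integral $a/2+o(a)$. By Lemma \ref{local} it equals $\bar\varrho/2+o(1)$ for $r\le R$. Therefore
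\[
\Big|\rho_\tau^*-\frac{\bar\varrho}2\mathbf 1_{\{r<R\}}\Big|_2^2\le C\Big|\rho_\tau^*-\frac{\bar\varrho}2\mathbf 1_{\{r<R\}}\Big|_1=o(a).
\]
Also $g_\om^{-2}(-\Delta+m_\om^2)(C_\om\bar\varrho\chi)-\bar\varrho\mathbf 1_{\{r<R\}}$ is bounded and supported in $\{R\le r\le R+1\}$. By \eqref{grad} and \eqref{coul},
\[
\|\nabla_X\Phi_{\bq^*}(\phi_0,X_0)\|^2=o(a)+O(e^2a^{5/3})=o(a).
\]
So \eqref{upper} yields $\gamma_\bq\le\gamma_{\bq^*}\le\mu a+o(a)$.

For the lower bound, \eqref{hat} and $|1-M|\le|\phi|$ give $\mathscr T(\phi,\widehat X)\ge\int W(M)\ge0$. The pair $(\phi,\widehat X)$ satisfies \eqref{tame}. By \eqref{supp} and Lemma \ref{expansion},
\[
\gamma_\bq\ge\Phi_\bq(\phi,\widehat X)+\frac14\|X-\widehat X\|^2
\ge\mu a+\mathscr T(\phi,\widehat X)+\frac14\|X-\widehat X\|^2-o(a).
\]
This proves all assertions but the last, and it shows that $\mathscr T(\phi,\widehat X)=o(a)$.

The integrand in $\mathscr T$ is a locally Lipschitz function of the fields. For both $X$ and $\widehat X$ it vanishes outside a set of volume $O(a)$. Since $\|X-\widehat X\|^2=o(a)$ and $|Q|_\infty\to0$, the Cauchy--Schwarz inequality gives $\mathscr T(\phi,X)=\mathscr T(\phi,\widehat X)+o(a)=o(a)$. Lemma \ref{expansion}, applied at $(\phi,X)$, now gives the last assertion.
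\end{proof}

\subsection*{Part 2. The Fermi level}

Lemma \ref{energy} shows that most levels are filled correctly. For pointwise bounds which are uniform in $A$, we need this for all levels. From now on the $\lm_{i,c}$ refer to $(\phi,X)$.

\begin{Lem}\label{fermi}
Along a subsequence, uniformly in $i$ and $c$,
\[
\lm_{i,c}\le\mu+o(1)\ \text{ for }i\le q_c,\qquad
\lm_{i,c}\ge\mu-o(1)\ \text{ for }i>q_c .
\]
Moreover $\lm_{q_c,c}\to\mu$ in the low channels.
\end{Lem}

\begin{proof}
We treat one species $\tau$ at a time. All channels below belong to it.

\emph{Step 1: the limit of the counting functions.} For $E\in[v,\mu_1]$ and $s\in[0,\bar k]$ put
\[
w(E,s)=\frac1{\pi R}\int_0^\infty\Big(k(E-U_\tau,M)^2-\frac{s^2R^2}{r^2}\Big)_+^{1/2}dr .
\]
The integrand is bounded and supported in $\Omega$, and $|\Omega|=O(R)$. When $(E,s)$ is replaced by $(E',s')$, the integrand changes by at most
\[
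C|E-E'|^{1/2}+\min\{C,\,|s^2-s'^2|^{1/2}R/r\}.
\]
So the functions $w$ are bounded and equicontinuous, and we may assume that $w\to w_\infty$ uniformly. By \eqref{weyl1},
\begin{equation}\label{count}
n_c(E)=L\,w_\infty(E,|\ka_c|/L)+o(L)\qquad\text{uniformly for }|\ka_c|\le\bar kL .
\end{equation}
We have $k^2=(E-U_\tau-M)_+(E-U_\tau+M)$, and the second factor lies in $(0,7]$. Consequently
\begin{equation}\label{strict}
w_\infty(E',s)\ge\Big(1+\frac{E'-E}7\Big)^{1/2}w_\infty(E,s)\qquad\text{for }E'>E .
\end{equation}

For every small fixed $\theta>0$,
\[
\theta\sum_cd_c\Big[\big(q_c-n_c(\mu+\theta)\big)_++\big(n_c(\mu-\theta)-q_c\big)_+\Big]\le\mathscr D_\bq(\phi,X)=o(L^3).
\]
Use \eqref{count}, and then let $\theta\to0$. This gives
\begin{equation}\label{average}
\sum_{|\ka_c|\le\bar kL}d_c\,\big|q_c-L\,w_\infty(\mu,|\ka_c|/L)\big|=o(L^3).
\end{equation}
In the low channels $q_c=Lw_0(|\ka_c|/L)+O(1)$. Since $w_\infty$ and $w_0$ are continuous, \eqref{average} implies
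\begin{equation}\label{pin}
w_\infty(\mu,s)=w_0(s)\qquad\text{for }0\le s\le\bar k/2 .
\end{equation}

\emph{Step 2: the low channels and one high channel.} By \eqref{pin} there is $s_1\in(\bar k/2,\bar k)$ such that $w_\infty(\mu,\cdot)>0$ on $[0,s_1]$. The channels with $l<|\ka_c|\le s_1L$ have total weight of order $L^2$. By \eqref{average}, one of them, $c_*$, satisfies $q_{c_*}=Lw_\infty(\mu,|\ka_{c_*}|/L)+o(L)$. In particular $q_{c_*}\ge L/C$.

Let $c$ be low or equal to $c_*$. For each small $\theta>0$, \eqref{count} and \eqref{strict} give $\theta'>0$, independent of $c$, such that eventually
\[
n_c(\mu-\theta)\le q_c-\theta'L,\qquad n_c(\mu+\theta)\ge q_c+\theta'L .
\]
Hence, uniformly in these channels,
\begin{equation}\label{near}
\lm_{i,c}=\mu+o(1)\qquad\text{whenever }|i-q_c|=O(L^{1/2}).
\end{equation}
This proves the lemma for them.

\emph{Step 3: the other channels.} If $|\ka_c|>L^{3/2}$, then $q_c=0$ and $\vr|\ka_c|>\vr^{-1/2}R^{3/2}$. By \eqref{weyl1} and \eqref{Omega} we then have $n_c(\mu_1)=0$, as required.

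Suppose that the lemma fails. Then, along a subsequence, there are a fixed $\theta\in(0,\mu_1-\mu)$ and a high channel $c\ne c_*$ with $|\ka_c|\le L^{3/2}$ such that
\[
\text{either}\quad q_c\ge1\ \text{ and }\ \lm_{q_c,c}\ge\mu+\theta,\qquad\text{or}\quad\lm_{q_c+1,c}\le\mu-\theta .
\]
Lower $q_c$ by one in the first case, and raise it by one in the second. Reset the low channels to $(q^0_{c'})$, and complete with $c_*$. The completion changes $q_{c_*}$ by $O(d_c/L)=O(L^{1/2})$, so it is possible. We obtain $\bq'\in\mathscr C$ which differs from $\bq$ in at most eight channels. Since $d_c\ge\bar kL$,
\[
\sum_{c'}d_{c'}|q'_{c'}-q_{c'}|\le Cd_c .
\]
The particle number is unchanged. By \eqref{near}, every level that was filled or emptied outside $c$ equals $\mu+o(1)$. Therefore
\[
\Phi_{\bq'}(\phi,X)\le\gamma_\bq-\vr^3d_c\big(\theta-o(1)\big).
\]

Let $h$ be the absolute value of the change in $\rho_\tau$. Then $|h|_1\le C\vr^3d_c$ and $|h|_1\le2a$. By Lemma \ref{density}, $h\le\min\{K,8K\vr/r\}$. So the convolution of $h$ with a Yukawa kernel is uniformly $O(\vr)$. By \eqref{coul}, $e^2|x|^{-1}*h=O(\eta)$. As $\nabla_X\Phi_\bq(\phi,X)=0$, formula \eqref{grad} gives
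\[
\|\nabla_X\Phi_{\bq'}(\phi,X)\|^2\le C\eta\,|h|_1=o(\vr^3d_c).
\]
By \eqref{upper}, $\gamma_{\bq'}\le I_{\bq'}(\phi)<\gamma_\bq$ eventually. This contradicts the choice of $\bq$.
\end{proof}

\subsection*{Part 3. Removal of the cut-off}

By Lemma \ref{fermi}, all occupied levels are eventually below $\mu_1$, where $f'=1$. For every $\theta>0$, the projection onto the occupied states eventually lies between the spectral projections for $(v,\mu-\theta)$ and $(v,\mu+\theta)$. The densities $\rho_\tau\pm\rho_\tau^s$ are monotone in this projection. So Lemma \ref{local} gives, uniformly on $\R^3$,
\begin{equation}\label{TF}
\rho_\tau=D(\mu-U_\tau,M)+o(1),\qquad\rho^s_\tau=S(\mu-U_\tau,M)+o(1).
\end{equation}
Write $m^*=1-\phi$ for the effective mass before the cut-off.

\begin{Lem}\label{apriori}
We have $|B|_\infty\to0$, and eventually
\[
|V-v|<m^*-3\de,\qquad2\ell<m^*<2\qquad\text{on }\R^3 .
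\]
\end{Lem}

\begin{proof}
For $(M,y)\in[\ell,3]\times\R$, let $\mathsf D$ and $\mathsf S$ be the values of $D$ and $S$ at $(\mu-\Theta(M,y),M)$. Put
\[
\nu=\Lambda z+\sg\,G'(z)\,\mathsf D .
\]
Since $\mu-\Theta\le4$, we have $\mathsf D\le3\le K$. Also $G'(z)\le|G''|_\infty z$. Hence $\nu\ge0$. By \eqref{TF} and $|Q|_\infty\to0$,
\[
j_\pm=(\mathsf D-\sg\nu)(M,V\pm B)+o(1),\qquad j_\pm^s=(\mathsf S+\nu)(M,V\pm B)+o(1).
\]

The function $\mathsf D-\sg\nu=(1-G'(z))\mathsf D-\Lambda\sg z$ is nonincreasing in $y$, because $\mathsf D$ is nonincreasing and $\Lambda\ge K|G''|_\infty$. So at a positive maximum of $B$, \eqref{EL} gives $m_\rho^2B\le o(1)$. A negative minimum is treated in the same way. Thus $|B|_\infty\to0$.

From now on $\mathsf D,\mathsf S,\nu,z,\sg,\Theta$ are evaluated at $(M,V)$. Uniformly on $\R^3$,
\begin{equation}\label{limitEL}
\begin{aligned}
-\Delta V&=2g_\om^2(\mathsf D-\sg\nu)-m_\om^2V+o(1),\\
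\Delta m^*&=2g_\sigma^2\zeta'(m^*)(\mathsf S+\nu)-m_\sigma^2(1-m^*)+o(1).
\end{aligned}
\end{equation}
By $(H_1)$,
\begin{equation}\label{compare}
0\le g_\sigma^2\zeta'(m^*)(\mathsf S+\nu)\le g_\om^2(\mathsf S+\nu).
\end{equation}
Recall that $(m^*,V)\to(1,0)$ at infinity. At a maximum of $m^*$, \eqref{limitEL} gives $m^*\le1+o(1)$. At a negative minimum we would have $\zeta'=0$ and $\Delta m^*<0$, which is impossible. Hence
\[
0\le m^*\le1+o(1),\qquad m^*\le M\le m^*+2\ell .
\]
The derivative of $2t_+^3/(3\pi^2)$ is at most $1$ for $t\le2$. So \eqref{v} implies
\begin{equation}\label{cubic}
\Big|\frac{2g_\om^2}{3\pi^2}(\mu-v\pm3\ell)_+^3-m_\om^2v\Big|\le3g_\om^2\ell .
\end{equation}

\emph{Step 1: $V+m^*>v+3\de$.} The limit at infinity is $1>v+3\de$. If the claim fails, then $V+m^*$ has a minimum point at which $V+m^*\le v+3\de$. There $V-v\le3\de\le M-2\de$. So either $z=0$ or $\sg=-1$, and in both cases $-\sg\nu=\nu$. Moreover
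\[
\Theta+M\le\max\{V+M,\,v+2\de\}\le v+3\ell .
\]
By \eqref{limitEL}, \eqref{compare}, \eqref{gas} and \eqref{cubic}, at this point
\[
\begin{aligned}
0\ge-\Delta(V+m^*)&\ge2g_\om^2(\mathsf D-\mathsf S)-m_\om^2V+m_\sigma^2(1-m^*)-o(1)\\
&\ge m_\om^2m^*+m_\sigma^2(1-m^*)-(3g_\om^2+m_\om^2)\ell-o(1).
\end{aligned}
\]
By \eqref{ell}, the last expression is eventually positive. This is a contradiction.

\emph{Step 2: $V-m^*<v-3\de$.} The limit at infinity is $-1$. If the claim fails, then $V-m^*$ has a maximum point at which $V-m^*\ge v-3\de$. There $v-V\le3\de$, so $\sg\nu=\nu$, and
\[
\Theta-M\ge\min\{V-M,\,v-2\de\}\ge v-3\ell .
\]
As before,
\[
\begin{aligned}
0\le-\Delta(V-m^*)&\le2g_\om^2(\mathsf D+\mathsf S)-m_\om^2V-m_\sigma^2(1-m^*)+o(1)\\
&\le-m_\om^2m^*-m_\sigma^2(1-m^*)+(3g_\om^2+m_\om^2)\ell+o(1),
\end{aligned}
\]
which again contradicts \eqref{ell}.

\emph{Step 3: $m^*>2\ell$.} The first two steps give $|V-v|<m^*-3\de$, so $\nu=0$ and $\Theta=V$. Suppose that $m^*\le2\ell$ at a minimum point. There $M\le2\ell$ and $\mu-V\le2$, so $2\mathsf S\le\ell$ by \eqref{gas}. Thus
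\[
0\le\Delta m^*\le g_\sigma^2\ell-m_\sigma^2(1-2\ell)+o(1).
\]
This contradicts \eqref{ell} and $(H_1)$.
\end{proof}

It follows that eventually
\begin{equation}\label{inactive}
M=1-\phi,\qquad\zeta'(1-\phi)=1,\qquad z_\pm=0,\qquad U_\tau=V_\tau .
\end{equation}

\subsection*{Part 4. Saturation}

\begin{Lem}\label{saturation}
We have $\int\rho\ \mathrm{dist}(\rho,\mathscr S)=o(a)$. If $\mathscr S=\{\bar\varrho\}$, then
\[
|\rho-\bar\varrho\,\mathbf 1_{\{r<R\}}|_1=o(a).
\]
\end{Lem}

\begin{proof}
The function $D_\tau=D(\mu-V_\tau,M)$ is supported in a set of volume $O(a)$. By Lemma \ref{fermi} and \eqref{weyl2}, its integral is $\vr^3A_\tau+o(a)$. So \eqref{TF} gives $|\rho_\tau-D_\tau|_1=o(a)$.

Let $\hat\varrho=2D(\mu-\cV(M),M)$. Its support also has volume $O(a)$. From $\|X-\widehat X\|^2=o(a)$ and $|Q|_\infty\to0$ we get $|2D_\tau-\hat\varrho|_1=o(a)$. Hence $|\rho-\hat\varrho|_1=o(a)$.

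The sublevel sets of $\fe$ below $1$ are compact. So for each $\theta>0$, $\fe-\mu$ has a positive lower bound on the set where $\mathrm{dist}(\varrho,\mathscr S)\ge\theta$. Together with \eqref{Wid} and $\int W(M)=o(a)$, this gives $\int\hat\varrho\ \mathrm{dist}(\hat\varrho,\mathscr S)=o(a)$. Since $\rho$ and $\hat\varrho$ are bounded, the first assertion follows.

Suppose that $\mathscr S=\{\bar\varrho\}$, and let $J=\{r:\hat\varrho(r)>\bar\varrho/2\}$. Then $|\hat\varrho-\bar\varrho\mathbf 1_J|\le C\hat\varrho\,|\hat\varrho-\bar\varrho|$. Hence $\rho$ and $2D_+$ both equal $\bar\varrho\mathbf 1_J(|x|)$ up to $o(a)$ in $L^1(\R^3)$. In particular $\int_Jr^2dr=R^3/3+o(R^3)$.

The functions $k(\mu-V_+,M)$ and $\bar k\mathbf 1_J$ are bounded, and their supports have length $O(R)$. Their cubes differ by $o(R^3)$ in $L^1(r^2dr)$. So they differ by $o(R)$ in $L^1(dr)$. By \eqref{pin} with $s=0$, we have $\int_0^\infty k(\mu-V_+,M)\,dr=\bar kR+o(R)$. Thus $|J|=R+o(R)$, and
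\[
\int_0^\infty|\mathbf 1_J-\mathbf 1_{[0,R]}|\,|r^2-R^2|\,dr
=\int_0^\infty(\mathbf 1_J-\mathbf 1_{[0,R]})(r^2-R^2)\,dr=o(R^3).
\]
This implies $\int_0^\infty|\mathbf 1_J-\mathbf 1_{[0,R]}|\,r^2dr=o(R^3)$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take as orbitals the $d_c$ spinors with radial part $u_{i,c}$, for all channels $c$ and all $i\le q_c$. By Lemma \ref{fermi} they are eigenfunctions with eigenvalues in $(v,\mu_1)$. There are exactly $A_\tau$ of species $\tau$, they are orthonormal, and their densities are those of \eqref{Sigma}. By \eqref{inactive}, their eigenvalue equations together with \eqref{EL} are the system \eqref{RMF}. The remaining bounds in $(i)$ follow from Lemmas \ref{apriori} and \ref{density}.

The field equations give $\sum_\tau\int\phi\rho_\tau^s=\|\phi\|^2$ and $\sum_\tau\int V_\tau\rho_\tau=\|X\|^2$. Hence $\vr^3\mathcal E=\Phi_\bq(\phi,X)=\gamma_\bq$, and $(ii)$ follows from Lemmas \ref{energy} and \ref{fermi}. Assertion $(iii)$ is Lemma \ref{saturation}.

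We have shown that every sequence of parameters with $\eta\to0$ has a subsequence along which the construction eventually gives a solution with these properties. This yields the threshold $\eta_0$ and the limits in $(ii)$ and $(iii)$.
\end{proof}

\end{document}
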